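# Exact transport laws in nonlinear fractional magnetic metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of a localized excitation in one- and two-dimensional arrays of split-ring resonators with Kerr nonlinearity and fractional coupling of exponent $0<s<1$. The ballistic law known for this model is a linear result about the second moment. In two dimensions we prove it for the nonlinear array, for every $s$ and every admissible coupling, when the nonlinearity is below a positive threshold. For the linear array we find the long-time behavior of every moment. In one dimension and for $s<1/4$, a window of finite moments grows faster than ballistically. At arbitrary nonlinearity we determine exactly which moments are finite, and prove power-law spreading for generic initial states. Finally, as $s\to0$ the linear energy profile becomes an exact Lorentzian, which shows that trapping in the linear limit is a transient.

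***Introduction.*** Magnetic metamaterials owe their response to small resonant elements. The standard example is an array of split-ring resonators, coupled by mutual inductance and made nonlinear by a Kerr dielectric in the slits. Such arrays carry magnetoinductive waves and discrete breathers in one and two dimensions [1].

Replacing the discrete Laplacian by a fractional power [2] makes the coupling long-ranged. Molina [3] studied the resulting chain and obtained its dispersion relation and critical couplings. In the linear limit he derived the ballistic law $\langle n^2\rangle\sim g(s)t^2$, and found numerically that $g$ is finite only for $s$ above about $1/4$. He also reported partial trapping without nonlinearity, and conjectured that two-dimensional arrays behave like the chain.

More is known for fractional Schrödinger lattices. The linear ballistic law in two dimensions appears in [4], and the threshold $s=1/4$ for the second moment of the linear chain was proved in [5]. Algebraic tails of ground states were established in [6]. Dispersive decay on $\mathbb Z^2$ is known for $(-\Delta)^s$ with $1/2<s<1$ [7] and for the Klein–Gordon lattice [8], but those estimates do not cover the split-ring dispersion relation. Superballistic scaling limits also occur in stochastic long-range chains [9].

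In this paper we extend the transport law of [3] to all moments (Theorem 1) and into the nonlinear regime (Theorems 2–4). The central result is Theorem 3, an exact long-time ballistic law for the nonlinear two-dimensional array. Theorem 5 treats linear trapping. We use no rotating wave approximation.

***The model.*** The charges $q_n$, with $n\in\mathbb Z^d$ and $d=1,2$, obey

$$
\frac{d^2}{dt^2}(Mq)_n+q_n+\chi q_n^3=0,\qquad M=1+2d\lambda-\lambda(-\Delta)^s, \tag{1}
$$

with $\chi\ge0$. For $d=1$ this is the model of [3]. The symbol of $-\Delta$ is $\sigma(k)=2d-2\sum_j\cos k_j$, so the dispersion relation is

$$
\Omega(k)=f(\sigma(k)),\qquad f(\sigma)=(1+2d\lambda-\lambda\sigma^s)^{-1/2}. \tag{2}
$$

We fix an *admissible* coupling, meaning $\lambda\ne0$ and $M>0$. The last condition says that $\lambda>-1/(2d)$ and $\lambda[(4d)^s-2d]<1$. The function $\Omega$ is analytic for $k\neq0$. Near $k=0$,

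$$
\Omega=\Omega_0+a|k|^{2s}+\rho(k),\qquad |\partial^\alpha\rho|\lesssim|k|^{4s-|\alpha|}, \tag{3}
$$

where $\Omega_0=(1+2d\lambda)^{-1/2}$ and $a=\lambda\Omega_0^3/2$. We write $\hat v(k)=\sum v_ne^{-ik\cdot n}$ and let $\int_k$ denote the average over the Brillouin zone. The $\ell^r$ norm is $\|\cdot\|_r$, and $\|\cdot\|$ is the quadratic norm in either $n$ or $k$.

Put $u=q+iM^{1/2}\dot q$. Then (1) becomes

$$
i\dot u=\Omega z,\qquad z=u+\chi q^3. \tag{4}
$$

The energy density $e_n=\frac12|u_n|^2+\frac\chi4q_n^4$ satisfies $\dot e_n=\operatorname{Re}(\bar z_n\dot u_n)$. Hence $H=\sum e_n$ is conserved and $\ell^2$ solutions are global.

Except in Theorem 4, we excite one ring: $u(0)=\delta$, the unit charge at $n=0$. Any other amplitude can be absorbed into $\chi$. Conservation of $H$ then gives $|q_n|\le1$. We measure spreading by

$$
\langle|n|^p\rangle=\frac{\sum|n|^pq_n^2}{\sum q_n^2},\qquad E(t)=\sum|n|^2e_n .
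$$

The following fact is standard.

**Lemma 1.** *If $e^{it\Omega}u(t)\to u_+$ in $\ell^2$, then the measures $\sum|u_n|^2\delta_{n/t}$ and $2\sum q_n^2\delta_{n/t}$ both converge weakly to the image of $|\hat u_+|^2dk/(2\pi)^d$ under $\nabla\Omega$.*

*Proof.* We may replace $u$ by $e^{-it\Omega}u_+$. Then

$$
\sum e^{iy\cdot n/t}|u_n|^2=\int_k\overline{\hat u(k)}\,\hat u(k-y/t)\to\int_k|\hat u_+|^2e^{iy\cdot\nabla\Omega}.
$$

With $u_n^2$ in place of $|u_n|^2$, the integrand acquires the factor $e^{-2it\Omega}$. That integral tends to zero by the Riemann–Lebesgue lemma, since $\nabla\Omega\ne0$ almost everywhere. Now use $2q_n^2=|u_n|^2+\operatorname{Re}u_n^2$. ∎

***Root mean square displacement and other moments.*** We begin with $\chi=0$. Moments of order $p\ge d+4s$ are infinite except at isolated times, as Theorem 2 will show. For $x\ne0$, let $\Phi(x)$ be the inverse Fourier transform on the line of $e^{-ia|\xi|^{2s}}$.

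**Theorem 1.** *Let $\chi=0$ and $0<p<d+4s$. As $t\to\infty$:*

*(a) If $p(1-2s)<d$, then $\langle|n|^p\rangle\sim t^p\int_k|\nabla\Omega|^p$.*

*(b) If $p(1-2s)>d$, then*

$$
\langle|n|^p\rangle=t^{(p-1)/(2s)}\left[C_p+\operatorname{Re}\big(C_p'e^{-2i\Omega_0t}\big)+o(1)\right],
$$

*where $C_p=\int|x|^p|\Phi|^2dx$, $C_p'=\int|x|^p\Phi^2dx$ and $|C_p'|<C_p<\infty$.*

*(c) If $p(1-2s)=d$, then $\langle|n|^p\rangle\sim\dfrac{(2s|a|)^p}{2\pi s}\,t^p\ln t$.*

Cases (b) and (c) require $(d+4s)(1-2s)>d$, so they occur exactly when $d=1$ and $s<1/4$. In case (b) the moment is finite at every time and its growth exponent exceeds $p$.

*Proof.* By Lemma 1, $\sum q_n^2\to1/2$. Take a smooth dyadic partition of unity $\psi_\kappa$, with $\psi_\kappa$ supported where $|k|\asymp\kappa$. The bounds below do not depend on where the dyadic sequence is anchored. Write

$$
e^{i\Omega_0t}u=\delta+\sum_\kappa u^\kappa,\qquad \hat u^\kappa=\psi_\kappa\,(e^{-it(\Omega-\Omega_0)}-1).
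$$

Set $\tau=t\kappa^{2s}$ and $\ell=t^{1/(2s)}$. By (3), $|\partial^\alpha\hat u^\kappa|\lesssim\min(1,\tau)[(1+\tau)/\kappa]^{|\alpha|}$. Plancherel's identity and Hölder's inequality give, for every $p\ge0$,

$$
\big\||n|^{p/2}u^\kappa\big\|^2\lesssim
\begin{cases}t^p\kappa^{d-p(1-2s)},&\kappa\ell\ge1,\\ t^2\kappa^{d+4s-p},&\kappa\ell\le1.\end{cases} \tag{5}
$$

(a) Summing square roots in (5) gives $\sum|n|^p|u_n|^2\lesssim t^p$ for $t\ge1$. This also holds for a slightly larger $p$. Thus $|n/t|^p$ is uniformly integrable, and Lemma 1 gives the limit.

(b) Take $\kappa=2^j/\ell$. The right side of (5) is at most $\ell^{p-1}2^{-c|j|}$ for some $c>0$. Up to an arbitrarily small error, we may therefore keep only the blocks with $|j|\le j_0$.

Their sum has the form $\ell^{-1}\Phi_{j_0,t}(n/\ell)$. By (3), $\Phi_{j_0,t}$ converges in Schwartz space to a function $\Phi_{j_0}$. The same dyadic bound on the line gives $\Phi_{j_0}\to\Phi$ in $L^2(|x|^pdx)$. Riemann sums now yield

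$$
2\sum|n|^pq_n^2=\ell^{p-1}\Big[2\int|x|^p\big(\operatorname{Re}e^{-i\Omega_0t}\Phi\big)^2dx+o(1)\Big],
$$

which is the stated formula. If $|C_p'|=C_p$, then $\operatorname{Im}(e^{-i\varphi}\Phi)=0$ for $x\ne0$ and some constant $\varphi$. Its Fourier transform $-\sin(\varphi+a|\xi|^{2s})$ would then be a polynomial, which is false.

(c) The sites $|n|\le t$ contribute $O(t^p)$. So do the sites $|n|\ge\ell$, by the bound in (b) for a slightly larger moment.

Consider a shell $N\le|n|<2N$ with $t\le N\le\ell$. Define $\kappa_N$ by $N=t\kappa_N^{2s-1}$, so that $N^p\kappa_N=t^p$, and take $\kappa=2^j\kappa_N$. Apply (5) with exponent $0$ for $j\le0$ and with exponent $2p$ for $j>0$. On the shell, block $j$ has squared norm $O(\kappa_N2^{-|j|})$. Each shell thus contributes $O(t^p)$, and again finitely many blocks suffice.

If $t\ll N\ll\ell$, then $\kappa_N\to0$ and $N\kappa_N\to\infty$. The term $-1$ in $\hat u^\kappa$ is then negligible on the shell. Repeat the computation of Lemma 1 with $k=\kappa_N\xi$ and with $n/N$ in place of $n/t$. It shows that, on the shell, $2\kappa_N^{-1}\sum q_n^2\delta_{n/N}$ converges to the image of $d\xi/2\pi$ under $\xi\mapsto2sa\operatorname{sgn}(\xi)|\xi|^{2s-1}$. Hence

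$$
2\sum_{\rm shell}|n|^pq_n^2=t^p\left[\frac{(2s|a|)^p\ln2}{\pi(1-2s)}+o(1)\right].
$$

There are $\frac{1-2s}{2s}\log_2t+O(1)$ shells, which gives (c). ∎

***Nonlinear tails.*** The finiteness threshold does not depend on the nonlinearity. Let $L=4^s\Gamma(s+d/2)/(\pi^{d/2}|\Gamma(-s)|)$.

**Theorem 2.** *For every $\chi\ge0$ and every $t$,*

$$
q_n(t)=[c(t)+o(1)]\,|n|^{-d-2s}\qquad(|n|\to\infty),
$$

*where $c$ is real-analytic and $c(t)=aL\Omega_0(1+\chi)t^2+O(t^3)$. Apart from isolated times, $\langle|n|^p\rangle$ is therefore finite if and only if $p<d+4s$. If $s\ge1/2$, then also*

$$
E(t)\le(1+\chi)^4\sup|\nabla\Omega|^2\,Ht^2 .
$$

*Proof.* We use a tail algebra of the type introduced in [10]. Let $\mathcal B$ be the Banach space of sequences for which $T(v)=\lim|n|^{d+2s}v_n$ exists, with norm $\sup(1+|n|)^{d+2s}|v_n|$.

Split the sum defining $(v*w)_n$ into $|m|\le|n|/2$, $|n-m|<|n|/2$ and the rest. The last part is $O(|n|^{-d-4s})$. By dominated convergence, convolution is continuous on $\mathcal B$ and

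$$
T(v*w)=T(v)\sum w_n+T(w)\sum v_n .
$$

The inverse Fourier transform of $|k|^{2s}$ is $-L|x|^{-d-2s}$. The dyadic pieces of $\rho$ have kernels $O(\kappa^{d+4s}(1+\kappa|n|)^{-N})$, which sum to $O(|n|^{-d-4s})$. Thus the kernel of $\Omega$ lies in $\mathcal B$, with tail $-aL$ and sum $\Omega_0$.

Equation (4) is a polynomial differential equation in $\mathcal B$, so its solution is real-analytic in $t$. The solution is global because $|q_n|\le1$ gives $\|q^3\|_{\mathcal B}\le\|q\|_{\mathcal B}$. Since $T(q^3)=0$,

$$
i\frac d{dt}T(u)=\Omega_0T(u)-aL\sum z_n .
$$

At $t=0$ we have $T(u)=0$, $\sum z_n=1+\chi$ and $\sum\dot z_n=-i\Omega_0(1+\chi)$. This gives the stated expansion of $c=\operatorname{Re}T(u)$. In particular, the zeros of $c$ are isolated.

If $d+4s>2$, then $E$ is finite and differentiable. We have $\dot E=\sum_j\operatorname{Re}\langle n_jz,-i[n_j,\Omega]z\rangle$, and $[n_j,\Omega]$ has symbol $i\partial_j\Omega$. Therefore

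$$
\dot E\le\big(1+\chi\|q\|_\infty^2\big)\sqrt{2E}\;\|\hat z\,\nabla\Omega\| . \tag{6}
$$

For $s\ge1/2$ the gradient is bounded, and $\|z\|\le(1+\chi)\sqrt{2H}$. Integrating (6) proves the last claim. ∎

***Nonlinear propagation in two dimensions.*** We come to the central result. Let $g(s)=\int_k|\nabla\Omega|^2$, which is finite for all $s$ when $d=2$.

**Theorem 3.** *Let $d=2$ and $0<s<1$, and let $\lambda$ be admissible. There is $\chi_0>0$ such that, for $0\le\chi\le\chi_0$, we have $\|u(t)\|_\infty\lesssim(1+t)^{-1/3}$, the limit $u_+=\lim_{t\to\infty} e^{it\Omega}u(t)$ exists in $\ell^2$, and*

$$
\lim_{t\to\infty}\frac{\langle n^2\rangle}{t^2}=\frac{\int_k|\nabla\Omega|^2|\hat u_+|^2}{\int_k|\hat u_+|^2}=g(s)+O(\chi). \tag{7}
$$

The difficulty is that the caustics of (2) change with $s$ and $\lambda$. We avoid classifying them by proving an $\ell^r$ estimate just above the exponent $3$ of the nonlinearity.

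**Lemma 2.** *For $d=2$ there is $r_1>3$ such that $\|e^{-it\Omega}\delta\|_{r_1}\lesssim(1+|t|)^{-(1-2/r_1)}$.*

*Proof. Step 1: an oscillatory integral.* Let $\psi\in C_c^\infty(\mathbb R^2)$. Let $\omega$ be analytic near $\operatorname{supp}\psi$, with a Hessian matrix that is nowhere zero there, and let $D$ be its determinant. Suppose that $\{|D|\le\eta\}\cap\operatorname{supp}\psi$ has area at most $B\eta^\theta$ for all $\eta>0$, with $B\ge1$. We claim that for $2<r<2+2\theta$ and $\tau>0$,

$$
J(x)=\int e^{i(x\cdot\xi-\tau\omega)}\psi\,d\xi\quad\text{satisfies}\quad\int|J|^rdx\lesssim B\tau^{2-r}. \tag{8}
$$

The implied constant is uniform over compact analytic families of such phases.

For $\tau\le1$ this is clear. For $\tau\ge1$, localize and rotate so that $|\omega_{11}|\ge c>0$. Outside a disc $|x|\le C\tau$ the integral decays rapidly. Inside it, put $y=x_1/\tau$. Stationary phase in $\xi_1$ [11] gives

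$$
J=\tau^{-1/2}\int e^{i(x_2\xi_2-\tau w(y,\xi_2))}\psi_1(y,\xi_2)\,d\xi_2+O(\tau^{-3/2}).
$$

Here $\psi_1$ is smooth, and $\partial_{\xi_2}^2w=D/\omega_{11}$ evaluated at the critical point. The error contributes $O(\tau^{2-3r/2})$ to (8).

Split the $\xi_2$ integral into the sets $\eta<|D|\le2\eta$, with $\eta$ dyadic, and call the pieces $J_\eta$. Each set consists of a uniformly bounded number of intervals, by Gabrielov's finiteness theorem for fibers of compact semianalytic sets [12]. Van der Corput's lemma [11] gives $|J_\eta|\lesssim\tau^{-1}\eta^{-1/2}$.

Plancherel's identity in $x_2$, followed by the change of variables $y=\partial_1\omega(\xi)$, gives $\int|J_\eta|^2dx\lesssim B\eta^\theta$. Hence

$$
\int|J_\eta|^rdx\lesssim B\tau^{2-r}\eta^{\theta-(r-2)/2}.
$$

Summing the $L^r$ norms over $\eta\lesssim1$ proves (8).

*Step 2: the Hessian determinant.* Put $c_j=\cos k_j$, $S=c_1+c_2$ and $P=c_1c_2$, so that $\sigma=4-2S$. We have $f'\ne0$ and

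$$
\Omega_{ij}=2f'c_i\delta_{ij}+4f''\sin k_i\sin k_j .
$$

The determinant is $4f'^2\mathcal D$, where

$$
\mathcal D=P+2\mu S(1-P),\qquad \mu=\frac{f''}{f'}=\frac{s-1+\frac32\lambda s\sigma^sf^2}{\sigma}. \tag{9}
$$

Near the origin, $\mathcal D=2s-1+3\lambda s\sigma^sf^2+O(|k|^2)$. Thus $|\mathcal D|\gtrsim|k|$ there, for every $s$.

At a zero of $\mathcal D$ we have $\partial_P\mathcal D=1-2\mu S\neq0$, since $2\mu S=1$ would give $\mathcal D=1$. There are two cases.

- If $c_1\ne c_2$, then $(\partial_{c_1}-\partial_{c_2})\mathcal D=(c_2-c_1)\partial_P\mathcal D\ne0$, so some $\partial_{c_j}\mathcal D\neq0$. Either $\partial_{k_j}\mathcal D\neq0$, or $\sin k_j=0$ and $\partial_{k_j}^2\mathcal D\ne0$.
- If $c_1=c_2$, this value is not $\pm1$, because $k\neq0$ and $\mathcal D(\pi,\pi)=1$. So $(c_1,c_2)$ are local coordinates. Along $c_{1,2}=S/2\pm y$, the function $\mathcal D$ changes by $-y^2\partial_P\mathcal D$.

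Every zero therefore has order at most two. Zeros of order two lie on the lines $k_j\in\{0,\pi\}$ or $k_1=\pm k_2$. Each such line passes through $(0,\pi)$, $(\pi,0)$ or $(\pi,\pi)$, where $\mathcal D=\pm1$. By analyticity, the zeros of order two are finite in number.

Near one of them, Weierstrass preparation and a change of coordinates give $\mathcal D=U\cdot(y^2-A(x))$ with $U\neq0$. The analytic function $A$ is not identically zero, because the double zero is isolated. For $1/2<\theta<1$,

$$
\int_{|y|<1}|y^2-A|^{-\theta}dy\lesssim|A|^{1/2-\theta},
$$

and this is integrable in $x$ when $\theta$ is close to $1/2$. We can thus fix $\theta\in(1/2,1)$ such that $|\mathcal D|^{-\theta}$ is locally integrable for $k\ne0$. Fix also $r=r_1\in(3,2+2\theta)$.

*Step 3: the exceptional points.* By Step 2, (8) applies with $\tau=t$ away from $k=0$ and from points where the whole Hessian vanishes.

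Near $k=0$, use dyadic annuli and the phases $\kappa^{-2s}[\Omega(\kappa\xi)-\Omega_0]$, with $\tau=t\kappa^{2s}$. These phases are analytic in $(\xi,\kappa^2,\kappa^{2s})$. They tend to $a|\xi|^{2s}$, whose Hessian matrix is nonzero. Their determinants have size $\gtrsim\kappa$, so $B\lesssim\kappa^{-\theta}$. The corresponding block is $\kappa^2J(\kappa x)$, and the $r$th power of its $L^r$ norm is

$$
\lesssim\kappa^{2r-2-\theta}(t\kappa^{2s})^{2-r}\le t^{2-r}\kappa^{2-\theta}.
$$

The norms are therefore summable in $\kappa$.

The whole Hessian can vanish only if $c_1=c_2=0$ and $f''(4)=0$. In that case, differentiating (9) gives $16f'''/f'=(1-s)(2+s)/3<1$ at $\sigma=4$. By symmetry it suffices to take $k=(\pi/2+x,\pi/2+y)$. With $X=x+y$ and $Y=x-y$, the leading non-affine part of $\Omega$ is

$$
\frac{f'}{12}\Big[\Big(\frac{16f'''}{f'}-1\Big)X^3-3XY^2\Big].
$$

Both coefficients are nonzero. Away from $X=Y=0$, this cubic has a nonzero Hessian matrix whose determinant has nonzero gradient. The affine part only translates $J$. On small dyadic annuli around the point, (8) thus applies with $\tau=t\kappa^3$ and $B\lesssim1$. It gives $t^{2-r}\kappa^{4-r}$, and the norms are summable because $r<4$.

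Each piece has its Fourier support in a fixed bounded set. By the Plancherel–Pólya inequality, its $\ell^r(\mathbb Z^2)$ norm is controlled by its $L^r(\mathbb R^2)$ norm. For $|t|\le1$, use the $\ell^2$ norm instead. ∎

*Proof of Theorem 3.* The decay argument follows Strauss's scheme in its lattice form [13]. Interpolate between the $\ell^1\to\ell^{r_1}$ bound of Lemma 2 and unitarity on $\ell^2$, with weight $\varphi=r_1/(2r_1-3)<1$ on the former. With $r=6/(1+\varphi)\in(3,4)$ and $b=1-2/r>1/3$, we obtain

$$
\|e^{-it\Omega}v\|_r\lesssim(1+|t|)^{-b}\|v\|_{r/3}.
$$

The kernel of $\Omega$ is summable, so Duhamel's formula gives

$$
\|u(t)\|_r\lesssim(1+t)^{-b}+\chi\int_0^t(1+t-t')^{-b}\|u(t')\|_r^3\,dt' .
$$

Since $b<1<3b$, the quantity $Q(t)=\sup_{t'\le t}(1+t')^b\|u(t')\|_r$ satisfies $Q\le C+C\chi Q^3$. For small $\chi$, continuity keeps $Q$ bounded. This proves the decay of $\|u\|_\infty$.

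Because $|\nabla\Omega|\lesssim|k|^{2s-1}$, we have $\nabla\Omega\in L^\nu$ for some $\nu>2$. Define $m>1$ by $1/m=1/2+1/\nu$, and take $\nu$ so close to $2$ that $3m\le r$. The Hölder and Hausdorff–Young inequalities, with interpolation between $\ell^2$ and $\ell^r$, give

$$
\big\|(1+|\nabla\Omega|)\widehat{q^3}\big\|\lesssim\|q\|_{3m}^3\lesssim(1+t)^{2/m-3}.
$$

This is integrable in time. By (4), $e^{it\Omega}\hat u$ converges in the norm $\|(1+|\nabla\Omega|)\,\cdot\,\|$ to a limit $\hat u_+$, and $\hat u_+-1=O(\chi)$ in that norm. It also follows that $\|\hat z\nabla\Omega\|\to V:=\|\hat u_+\nabla\Omega\|$.

Inequality (6) now gives $\frac d{dt}\sqrt{2E}\le V+o(1)$, and hence

$$
\limsup_{t\to\infty}t^{-2}\sum|n|^2|u_n|^2\le V^2 .
$$

The limit measure in Lemma 1 has second moment exactly $V^2$. Consequently

$$
\lim_{R\to\infty}\limsup_{t\to\infty}\;t^{-2}\sum_{|n|>Rt}|n|^2|u_n|^2=0 .
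$$

Since $q_n^2\le|u_n|^2$, the same holds for the charge. Lemma 1 then gives $2t^{-2}\sum|n|^2q_n^2\to V^2$ and $2\sum q_n^2\to\|u_+\|^2$. This is (7). ∎

***Strong nonlinearity.*** At large amplitude we can prove spreading for generic initial states. We test the solution against outgoing free waves, as in the free-channel method [14].

Let $d+4s>2$, and let $\mathcal X$ be the space with norm $\|(1+|n|)v\|$. By Sobolev embedding $\Omega$ is bounded on $\mathcal X$, so $E(t)$ stays finite for data in $\mathcal X$. Put $\bar s=\min(s,1/2)$ and

$$
\gamma_*=\min\Big\{\frac{d+4}3,\ \frac{d+4-4\bar s}{6\bar s}\Big\}.
$$

**Theorem 4.** *For each $0<\gamma<\gamma_*$ there is a meager linear subspace $Z\subset\mathcal X$, containing $\delta$, such that for every $\chi\ge0$ and every $u(0)\in\mathcal X\setminus Z$,*

$$
\limsup_{t\to\infty}E(t)/t^\gamma=\infty .
$$

In particular, for generic $v$ this holds for $u(0)=A\delta+\varepsilon v$, with any $A$ and any $\varepsilon\ne0$. In one dimension $\gamma_*>1$ for $1/4<s<1/2$, so the spreading is superdiffusive. In two dimensions $\gamma_*\ge4/3$, and $\gamma_*$ takes the ballistic value $2$ for $s\le3/8$.

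*Proof.* Let $w(t)=e^{-it\Omega}\psi$, where $\hat\psi(k)=\kappa^{-d/2}\hat\psi_0(k/\kappa)$ and $\hat\psi_0$ is a nonzero smooth bump. If $s<1/2$, support $\hat\psi_0$ in an annulus and take $\kappa$ small. If $s\ge1/2$, take $\kappa=1$ and support $\hat\psi_0$ near, but not at, the zone corner.

In both cases the rescaled phase has a nonvanishing gradient and a nondegenerate Hessian on the support. For $\tau=t\kappa^{2s}\ge1$ and any $N$, stationary phase gives

$$
|w_n|+|(\Omega w)_n|\lesssim
\begin{cases}\kappa^{d/2}\tau^{-d/2},&\text{for all }n,\\ \kappa^{d/2}\tau^{-N},&|n|\le c\tau/\kappa.\end{cases}
$$

We also have $\|w\|\asymp1$ and $\|w\|_{\mathcal X}\lesssim\tau/\kappa$.

Suppose that $E(t)=O(t^{2\beta})$, where $\beta=\gamma/2<1$. For $K\ge1$, put $t_0=K\kappa^{-2s}$ and $\alpha(t)=\langle w(t_0+t),u(t)\rangle$, so that now $\tau=K+t\kappa^{2s}$. By Chebyshev's inequality, the norm of $u$ on $|n|>c\tau/\kappa$ is $O(\kappa^{1-2s\beta}\tau^{\beta-1})$. It follows that $\alpha(t)\to0$.

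Moreover $\dot\alpha=-i\chi\langle\Omega w,q^3\rangle$, so

$$
|\dot\alpha|\lesssim\kappa^{d/2+3-6s\beta}\tau^{3\beta-3-d/2}+\kappa^{d/2}\tau^{-N}.
$$

Because $\gamma<(d+4)/3$, we may integrate to infinity:

$$
|\alpha(0)|\lesssim\kappa^{d/2+3-2s-6s\beta}K^{3\beta-2-d/2}+\kappa^{d/2-2s}K^{1-N}.
$$

If $s<1/2$, the first exponent of $\kappa$ exceeds $1$, and we choose $K=\kappa^{-\eta}$ with $\eta>0$ small. If $s\ge1/2$, the first exponent of $K$ is below $-1$, and we let $K\to\infty$.

In both cases put $R=K/\kappa$ and $\phi_R=w(t_0)$. For some $\epsilon>0$, the initial state then belongs to

$$
Z=\Big\{v\in\mathcal X:\ \sup_RR^{1+\epsilon}|\langle\phi_R,v\rangle|<\infty\Big\}.
$$

As a functional on $\mathcal X$, $\phi_R$ has norm at least $\|\phi_R\|^2/\|\phi_R\|_{\mathcal X}\gtrsim1/R$. The Banach–Steinhaus theorem shows that $Z$ is meager. Finally, $\delta\in Z$ by the rapid decay of $\phi_R$ at $n=0$. ∎

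***Dynamical selftrapping.*** The trapped fraction used in [3] is $\langle U_0\rangle=T^{-1}\int_0^T(h_0/H)\,dt$, where

$$
h_n=\tfrac12\big[q_n^2+\dot q_n(M\dot q)_n\big]+\tfrac\chi4q_n^4 .
$$

Here $\dot q=\Omega\operatorname{Im}u$ and $M\dot q=\Omega^{-1}\operatorname{Im}u$. Both operators have summable kernels. Theorem 3 therefore gives $\langle U_0\rangle\to0$ as $T\to\infty$ in two dimensions for $\chi\le\chi_0$, so any selftrapping threshold there is positive.

For $\chi=0$, the Riemann–Lebesgue lemma gives $h_0(t)\to0$ in either dimension. The linear trapping reported in [3] thus disappears on an infinite array at long times. Its form at small $s$ is explicit.

**Theorem 5.** *Let $d=1$, $\chi=0$ and $W=\frac12|\lambda|(1+\lambda)^{-3/2}st$. As $s\to0$ with $W>0$ fixed,*

$$
\frac{h_n}H\longrightarrow\frac{W\tanh\pi W}{\pi(n^2+W^2)}\qquad\text{in }\ell^1 .
$$

*Proof.* Let $\Omega_1=(1+\lambda)^{-1/2}$. For $k\ne0$ we have $(\Omega-\Omega_1)/s\to\frac12\lambda\Omega_1^3\ln\sigma$. By dominated convergence, $e^{i\Omega_1t}\hat u\to\sigma^\zeta$ in $L^2$, where $\zeta=-iW\operatorname{sgn}\lambda$.

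Also $\Omega^{\pm1}\to\Omega_1^{\pm1}$ boundedly and $|\hat u|=1$, so $h_n/H-|u_n|^2\to0$ in $\ell^1$. The beta integral gives

$$
\int_k\sigma^\zeta e^{ikn}=\frac{(-1)^n\,\Gamma(1+2\zeta)}{\Gamma(1+\zeta+n)\,\Gamma(1+\zeta-n)} .
$$

By the reflection formula, its squared modulus is

$$
\frac{2\pi W}{\sinh2\pi W}\cdot\frac{\sinh^2\pi W}{\pi^2(n^2+W^2)},
$$

which is the stated profile. ∎

In this limit the initial ring retains the fraction $\tanh(\pi W)/(\pi W)$. The trapping lasts for a time of order $1/s$, and its time average decays as $(\ln W)/(\pi W)$.

***Conclusions.*** In two dimensions, the ballistic law of the fractional split-ring array survives a weak Kerr nonlinearity for all times, with the limiting speed given by (7). This proves the transport part of the conjecture in [3] for weak nonlinearity, at every fractional exponent and admissible coupling.

Propagation is not always ballistic, however. At any nonlinearity, moments of order $p\ge d+4s$ diverge. In the linear chain with $s<1/4$, those with $1/(1-2s)\le p<1+4s$ are finite and superballistic.

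We have not proved a ballistic law for a single excited ring in the nonlinear chain, or in the two-dimensional array at large $\chi$. In those regimes our results are the sharp finiteness threshold, a ballistic upper bound for $s\ge1/2$, and the generic lower bounds of Theorem 4.
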